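\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\mf}[1]{\langle #1\rangle}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title{Rogers--Ramanujan Type Identities for All Moduli $d(2k+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sills (\emph{Ramanujan J.}, 11 (2006), 403--429) introduced a Bailey pair with
parameters $d$ and $k$, and used it to find sum sides for an extension of
Gordon's partition theorem for six values of $(d,k)$. We extend this pair and
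evaluate it for all $d$ and $k$, which gives the complete family of $k$
two-variable identities in every case. The sums are subtraction-free for
$k\geqq d$, and this range is best possible. A system of $q$-difference
equations shows that Sills' pair has a stronger, polynomial, positivity
property exactly when $d\leqq k\leqq 2d-1$. The same equations yield
positivity preserving transformations of $q$-binomial coefficients of every
degree, extending quadratic, cubic and quartic results of Berkovich and
Warnaar, and hence further cases of Bressoud's positivity conjecture.
\end{abstract}

\section{Introduction}
\subsection{Overview}
Our starting point is a companion, due to Rogers, of the Rogers--Ramanujan
identities:
\begin{equation}\label{mod14}
 \sum_{n\geqq0}\frac{q^{n^2}}{(q;q^2)_n(q;q)_n}
 =\frac{(q^6,q^8,q^{14};q^{14})_\infty}{(q;q)_\infty}.
\end{equation}
Here $|q|<1$, $(a;q)_\infty=\prod_{j\geqq0}(1-aq^j)$ and
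$(a;q)_n=(a;q)_\infty/(aq^n;q)_\infty$, so that $1/(q;q)_n=0$ for $n<0$.
Several arguments before the semicolon denote a product. Throughout, $d$ is a
positive integer and
\[ p=q^d. \]

Sills~\cite{S1} placed \eqref{mod14} in a three-parameter family. For
$1\leqq i\leqq k$, let
\begin{equation}\label{Qdef}
 Q_{d,k,i}(a)=\frac{1}{(aq;q)_\infty}\sum_{r\geqq0}(-1)^ra^{kr}
 p^{(k+\frac12)r^2+(k-i+\frac12)r}\bigl(1-a^ip^{(2r+1)i}\bigr)
 \frac{(ap;p)_r}{(p;p)_r}.
\end{equation}
He showed that this series generates the partitions with fewer than $i$ parts
equal to $d$ and fewer than $k$ parts in each set $\{dj,dj+d\}$, $j\geqq 1$,
with $a$ marking the number of parts. He also showed that
\begin{equation}\label{prod}
 Q_{d,k,i}(1)=\frac{(p^i,p^{2k+1-i},p^{2k+1};p^{2k+1})_\infty}{(q;q)_\infty}.
\end{equation}
One expression for $Q_{d,k,i}(a)$ is immediate: it is the Andrews--Gordon
multisum~\cite{A74} in base $p$, times $(ap;p)_\infty/(aq;q)_\infty$. The
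left side of \eqref{mod14} is of a different kind. It contains no infinite
product, and it comes from a Bailey pair in base $q$.

Sills defined such a pair for all $d$ and $k$ \cite[Theorem 2.1]{S1}, with
$\beta_{d,k,n}$ given as a limit of a very-well-poised series. That series had
been summed by Bailey~\cite{Bailey} for $(d,k)=(1,2)$, $(2,2)$, $(2,3)$ and $(3,4)$.
Sills transformed it in five more cases, and obtained all $k$ identities for
\[ (d,k)=(2,2),\ (2,3),\ (2,4),\ (3,3),\ (3,4),\ (3,5). \]
Further individual cases appear in~\cite{S2,S3}. We treat all $d$, $k$ and $i$.

To state an example, let $\rho\in\{1,\dots,d\}$ be the residue of an integer
$\nu$ modulo $d$, and put
\[ \mf{\nu}_a=\frac{(aq^\rho;p)_\infty}{(aq^{\nu+d};p)_\infty},
   \qquad \mf{\nu}=\mf{\nu}_1 . \]
For $\nu>-d$, $\mf\nu_a$ is the finite product of the factors $1-aq^h$ with
$0<h\leqq\nu$ and $h\equiv\nu\pmod d$. Let $\nu_1,\dots,\nu_{d-1}$ be the
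nonmultiples of $d$ among $n,n-1,\dots,n-d+1$, in any order. Then for
$2\leqq d\leqq k\leqq 2d-1$,
\begin{multline}\label{example}
 Q_{d,k,k}(a)=\sum_{n\geqq0}a^nq^{n^2}\\
 \times\sum_{0=s_0\leqq\dots\leqq s_{d-1}=\lfloor n/d\rfloor}
 \frac{\prod_{t=1}^{k-d}a^{s_{t-1}}p^{s_{t-1}^2}\;
       \prod_{t=k-d+1}^{d-1}q^{(\nu_t-ds_{t-1})(s_t-s_{t-1})}}
      {\prod_{t=1}^{d-1}(p;p)_{s_t-s_{t-1}}\mf{\nu_t-ds_{t-1}}\mf{\nu_t+ds_t}_a}.
\end{multline}
The case $(d,k,a)=(2,3,1)$ is \eqref{mod14}.

We call a sum \emph{subtraction-free} if each term is a polynomial in $a$ and
$q$ with nonnegative coefficients, divided by a product of factors $1-q^h$ and
$1-aq^h$ with $h\geqq1$. Our main result is the following.

\begin{thm}\label{main}
Let $d\geqq1$ and $1\leqq i\leqq k$, and put
$b=\min\{k-i,\ \max\{0,\,d-\lceil i/2\rceil\}\}$. Let $\beta_n$ be the
explicit finite multisum \eqref{eval} below. Then
\begin{equation}\label{mainid}
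 Q_{d,k,i}(a)=\sum_{n\geqq0}a^nq^{n(n+b)}\beta_n,
\end{equation}
and for $i=k$, $\beta_n$ is Sills' $\beta_{d,k,n}$. Moreover:
\begin{itemize}
\item[(i)] If $k\geqq d$, the multisum is subtraction-free. If $k<d$, the
expansion of $\beta_d$ in $a$ and $q$ has a negative coefficient, so
$\beta_d$ has no subtraction-free form.
\item[(ii)] If $d\leqq k\leqq 2d-1$, then for all integers $m,n\geqq0$ the value of
$(aq;q)_{2n+b}\,\beta_n$ at $a=q^{dm}$ is a polynomial in $q$ with nonnegative
coefficients. For $i=k$, this is false for every other $k$.
\end{itemize}
\end{thm}

Part (ii) does not follow from the multisum, whose terms are in general not
polynomials. Its proof gives a second theorem. Write
$\qb{L}{N}_q=(q;q)_L/\bigl((q;q)_N(q;q)_{L-N}\bigr)$ if $0\leqq N\leqq L$, and
$\qb LN_q=0$ otherwise.

\begin{thm}\label{ppt}
Let $c,d,e$ be integers with $d,e\geqq1$. There are unique Laurent polynomials
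$C_{m,n}(q)$, $m,n\geqq0$, such that for all integers $L\geqq0$ and $\ell$
with $d\ell\equiv L\pmod2$,
\begin{equation}\label{trans}
 p^{c\ell^2/4}\qb{L}{\frac12(L-d\ell)}_q
 =\sum_{\substack{0\leqq m\leqq L/d\\ m\equiv\ell\ (\mathrm{mod}\ 2)}}
 p^{cm^2/4}\,C_{m,\frac12(L-dm)}(q)\qb{m}{\frac12(m-\ell)}_{p^e}.
\end{equation}
They are all polynomials with nonnegative coefficients if and only if
$c\geqq0$ and $c+e\leqq d$.
\end{thm}

\begin{remark}
Berkovich and Warnaar~\cite[\S2]{BW} proved the cases $(d,c,e)=(2,1,1)$,
$(2,0,1)$, $(2,0,2)$ and $(3,1,1)$, in which $C_{m,n}$ is a product. Composing
these reaches only $d=2^s3^t$, and we know of no earlier case in which $d$ has
a larger prime factor. The polynomials with $m=0$ in Theorems~\ref{main}(ii)
and~\ref{ppt} belong to the hook difference polynomials of~\cite{ABBBFV}. Their
positivity is known, as are many multisum formulas for them (see,
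e.g.,~\cite{W1}). What is new here is the dependence on $m$, or on $a$.
\end{remark}

\subsection{Background}
We use three standard facts, for which see~\cite{Bailey,A84}.

\begin{definition}
Sequences $\alpha_r$, $\beta_t$ are a \emph{Bailey pair relative to $(x,p)$} if
\[ \beta_t=\sum_{r=0}^t\frac{\alpha_r}{(p;p)_{t-r}(xp;p)_{t+r}}\qquad(t\geqq0). \]
\end{definition}

\noindent\textbf{Bailey's Lemma.} \emph{If $(\alpha_r,\beta_t)$ is a Bailey
pair relative to $(x,p)$, then so is}
\begin{equation}\label{BL}
\begin{aligned}
 \alpha_r'&=\frac{(\rho_1,\rho_2;p)_r}{(xp/\rho_1,xp/\rho_2;p)_r}
   \Bigl(\frac{xp}{\rho_1\rho_2}\Bigr)^r\alpha_r,\\
 \beta_t'&=\sum_{s=0}^t
   \frac{(\rho_1,\rho_2;p)_s\,(xp/\rho_1\rho_2;p)_{t-s}}
        {(xp/\rho_1,xp/\rho_2;p)_t\,(p;p)_{t-s}}
   \Bigl(\frac{xp}{\rho_1\rho_2}\Bigr)^s\beta_s .
\end{aligned}
\end{equation}
A limiting case, valid when the right side converges absolutely, is
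\begin{equation}\label{WBL}
 \sum_{t\geqq0}x^tp^{t^2}\beta_t=\frac1{(xp;p)_\infty}\sum_{r\geqq0}x^rp^{r^2}\alpha_r .
\end{equation}
The \emph{unit Bailey pair} has $\beta_t=\delta_{t,0}$ and
\begin{equation}\label{unit}
 \alpha_r=U_r(x):=(-1)^rp^{\binom r2}\frac{(1-xp^{2r})(x;p)_r}{(1-x)(p;p)_r}.
\end{equation}

In \S\ref{pair} we construct and evaluate the Bailey pair behind
Theorem~\ref{main}. The $q$-difference equations are derived in \S\ref{qdiff}
and applied to positivity in \S\ref{pos}. Open problems are discussed in
\S\ref{concl}, and an appendix lists some special cases.

\section{A Bailey Pair with Four Parameters}\label{pair}
Fix $d\geqq1$ and $1\leqq i\leqq k$. In this section $b$ is any integer with
$0\leqq b\leqq d$, and $a$ is generic. Put
\[ c_0=i-d+b,\qquad c_1=k-i-b,\qquad c=c_0+c_1=k-d, \]
\[ \omega_r=(-1)^rp^{\binom{r+1}2}\frac{(ap;p)_r}{(p;p)_r},\qquad
   \Gamma_\epsilon(r)=a^rp^{r^2+\epsilon r}\quad(\epsilon=0,1), \]
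so that $\omega_{-1}=0$. We first define $\beta_n$ by an alternating sum.

\begin{definition} For $n\geqq0$,
\begin{multline}\label{betadef}
 \beta_n:=\sum_{r\geqq0}\omega_r\,\Gamma_0(r)^{c_0}\Gamma_1(r)^{c_1}\\
 \times\left\{\frac1{(q;q)_{n-dr}(aq;q)_{n+b+dr}}
 -\frac{(ap^{2r+1})^{c_0}}{(q;q)_{n+b-d-dr}(aq;q)_{n+d+dr}}\right\}.
\end{multline}
\end{definition}

\begin{prop}\label{sumside}
Identity \eqref{mainid} holds for the $\beta_n$ of \eqref{betadef}. If $i=k$
and $b=0$, then $\beta_n=\beta_{d,k,n}$.
\end{prop}

\begin{proof}
By \eqref{betadef}, $(aq;q)_b\beta_n$ is the second member of a Bailey pair
relative to $(aq^b,q)$. The $r$th summand contributes to $\alpha_t$ at $t=dr$
and at $t=dr+d-b$. In \eqref{WBL} these contributions receive the weights
$a^tq^{t(t+b)}$, which are respectively
\[ a^{dr}p^{dr^2+br}\qquad\text{and}\qquad
   a^{dr}p^{dr^2+br}(ap^{2r+1})^{d-b}. \]
Since $c+d=k$, $c_1+b=k-i$ and $c_0+d-b=i$, the result is \eqref{Qdef}.

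If $i=k$ and $b=0$, then $\alpha_t=0$ for $d\nmid t$, and
$\alpha_{dr}=(\omega_r-\omega_{r-1})\Gamma_0(r)^c=U_r(a)a^{cr}p^{cr^2}$. This
is the sequence $\alpha_{d,k,t}$ of \cite[Theorem 2.1]{S1}.
\end{proof}

\begin{definition}
For $\epsilon\in\{0,1\}$ and $d\nmid\nu$, the lower triangular matrices
$\bB_\epsilon$ and $\bH_{\epsilon,\nu}$ have entries, for $t\geqq s\geqq0$,
\begin{align*}
 \bB_\epsilon(t,s)&=\frac{\Gamma_\epsilon(s)}{(p;p)_{t-s}},\\
 \bH_{\epsilon,\nu}(t,s)&=\frac{q^{(\nu-ds)(t-s)}}
   {(p;p)_{t-s}\,\mf{\nu-ds}\,\mf{\nu+d\epsilon+dt}_a}.
\end{align*}
Given $n\geqq0$, split the $d$ integers in $(n-d,n]$ into the two sets
\[ V_1=\{\nu: n-d<\nu\leqq n-d+b\},\qquad V_0=\{\nu: n-d+b<\nu\leqq n\}, \]
and put
\[ \bM_\epsilon=\bB_\epsilon^{\,c_\epsilon}
   \prod_{\nu\in V_\epsilon,\ d\nmid\nu}\bH_{\epsilon,\nu}. \]
\end{definition}

Lemma~\ref{matrices} shows that the factors of $\bM_\epsilon$ commute, and gives
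$\bB_\epsilon^{-1}$ explicitly. Writing out the matrix products in the next
theorem therefore gives a multisum of products, with a number of summations
that is bounded independently of $n$.

\begin{thm}\label{evalthm}
With $S=\lfloor n/d\rfloor$,
\begin{equation}\label{eval}
 \beta_n=\begin{cases}
 \displaystyle\sum_{s=0}^Sp^s\,\bM_0(S,s)\,\bM_1(s,0)
     &\text{if } dS\in V_0,\\[4mm]
 \displaystyle\sum_{s=0}^S(1-p^{s+1})\,\bM_1(S,s)\,\bM_0(s+1,0)
     &\text{if } dS\in V_1.
 \end{cases}
\end{equation}
\end{thm}

The proof uses two lemmas. For $r,t\geqq0$ and $\nu\in\mathbb Z$, let
\[ E^\epsilon_t(r)=\frac1{(p;p)_{t-r}(ap;p)_{t+r+\epsilon}},\qquad
   g_{\epsilon,\nu}(r)=\frac1{\mf{\nu-dr}\,\mf{\nu+d\epsilon+dr}_a}. \]
Note that $g_{\epsilon,dt}=E^\epsilon_t$. The matrix $(E^\epsilon_t(r))_{t,r}$
is lower triangular and invertible. Hence every sequence $\varphi$ determines
a lower triangular matrix $\bM^\epsilon[\varphi]$ by
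\begin{equation}\label{Mphi}
 \varphi(r)E^\epsilon_t(r)=\sum_{s=0}^t\bM^\epsilon[\varphi](t,s)\,E^\epsilon_s(r).
\end{equation}
This matrix is the conjugate of $\operatorname{diag}(\varphi)$ by
$(E^\epsilon_t(r))$, so
$\bM^\epsilon[\varphi\psi]=\bM^\epsilon[\varphi]\,\bM^\epsilon[\psi]$.

\begin{lem}\label{matrices}
Let $d\nmid\nu$ and $d\nmid\mu$. Then $\bM^\epsilon[\Gamma_\epsilon]=\bB_\epsilon$
and $\bM^\epsilon[g_{\epsilon,\nu}]=\bH_{\epsilon,\nu}$. Furthermore,
\begin{align}
 \bB_\epsilon^{-1}(t,s)&=\frac{(-1)^{t-s}p^{\binom{t-s}2}}
   {\Gamma_\epsilon(t)\,(p;p)_{t-s}},\label{Binv}\\
 (\bB_\epsilon\bH_{\epsilon,\nu})(t,s)&=\frac{\Gamma_\epsilon(s)}
   {(p;p)_{t-s}\,\mf{\nu-ds}\,\mf{\nu+d\epsilon+dt}_a},\label{BH}\\
 (\bB_\epsilon\bH_{\epsilon,\nu}\bH_{\epsilon,\mu})(t,s)
   &=(\bB_\epsilon\bH_{\epsilon,\nu})(t,s)\,
   \frac{(ap^{1+\epsilon}q^{\nu+\mu};p)_{t-s}}
   {\mf{\mu-ds}\,\mf{\mu+d\epsilon+dt}_a}.\label{BHH}
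\end{align}
\end{lem}

\begin{proof}
Put $x=ap^\epsilon$. Up to a constant factor, $E^\epsilon_t(r)$ is the kernel
that defines Bailey pairs relative to $(x,p)$. So Bailey's Lemma says that if
$\varphi(r)$ is the coefficient of $\alpha_r$ in \eqref{BL}, then
$\bM^\epsilon[\varphi](t,s)$ is the coefficient of $\beta_s$. Now
\[ \frac{\mf\nu}{\mf{\nu-dr}}=(-1)^rq^{\nu r}p^{-\binom r2}(q^{-\nu};p)_r,\qquad
   \frac{\mf{\nu+d\epsilon+dr}_a}{\mf{\nu+d\epsilon}_a}=(xpq^\nu;p)_r. \]
Write $\bar g_\nu=g_{\epsilon,\nu}/g_{\epsilon,\nu}(0)$. The following choices
of parameters, in which $0$ and $\infty$ denote limits, give the sequences shown:
\[ \begin{array}{c|ccccc}
 (\rho_1,\rho_2)&(\infty,\infty)&(q^{-\nu},0)&(0,0)&(q^{-\nu},\infty)&(q^{-\nu},q^{-\mu})\\ \hline
 \varphi&\Gamma_\epsilon&\bar g_\nu&1/\Gamma_\epsilon&\Gamma_\epsilon\bar g_\nu&
 \Gamma_\epsilon\bar g_\nu\bar g_\mu
 \end{array} \]
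The corresponding coefficients of $\beta_s$ give the five formulas, in order.
For the second, use $\binom s2+\binom{t-s}2-\binom t2=-s(t-s)$.
\end{proof}

The second lemma passes between the parameters $a$ and $ap$, in the spirit of
the Bailey lattice of Agarwal, Andrews and Bressoud~\cite{AAB}. For sequences
$\varphi_0,\varphi_1$, at least one of which has finite support, let
\[ [\varphi_0,\varphi_1]=\sum_{r\geqq0}\omega_r\,\varphi_1(r)
   \bigl(\varphi_0(r)-\varphi_0(r+1)\bigr). \]

\begin{lem}\label{lattice}
For every sequence $\varphi$ and every $s\geqq0$,
\[ [E^0_s,\varphi]=p^s\,\bM^1[\varphi](s,0),\qquad
   [\varphi,E^1_s]=(1-p^{s+1})\,\bM^0[\varphi](s+1,0). \]
\end{lem}

\begin{proof}
By \eqref{Mphi} and the unit Bailey pair \eqref{unit},
\begin{equation}\label{col0}
 (ap;p)_\epsilon\sum_{r\geqq0}U_r(ap^\epsilon)\,\varphi(r)E^\epsilon_s(r)
 =\bM^\epsilon[\varphi](s,0).
\end{equation}
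The first formula follows from \eqref{col0} and the two identities
\begin{gather*}
 E^0_s(r)-E^0_s(r+1)=p^{s-r}(1-ap^{2r+1})E^1_s(r),\\
 \omega_rp^{-r}(1-ap^{2r+1})=(1-ap)U_r(ap).
\end{gather*}
For the second, summation by parts gives
\[ [\varphi,E^1_s]=\sum_{r\geqq0}\varphi(r)
   \bigl(\omega_rE^1_s(r)-\omega_{r-1}E^1_s(r-1)\bigr), \]
where the term containing $\omega_{-1}$ is zero. The last factor equals
\[ \frac{U_r(a)E^0_{s+1}(r)}{1-ap^{2r}}
 \Bigl\{p^r(1-ap^r)(1-p^{s+1-r})+(1-p^r)(1-ap^{s+1+r})\Bigr\}. \]
The expression in braces is $(1-ap^{2r})(1-p^{s+1})$, so \eqref{col0} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{evalthm}]
For every integer $N$,
\[ \prod_{N-d<\nu\leqq N}\frac1{\mf\nu_a}=\frac1{(aq;q)_N}. \]
Put $\varphi_\epsilon=\Gamma_\epsilon^{c_\epsilon}\prod_{\nu\in V_\epsilon}g_{\epsilon,\nu}$.
Four applications of this product formula give
\begin{align*}
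 \varphi_1(r)\varphi_0(r)&=\frac{\Gamma_0(r)^{c_0}\Gamma_1(r)^{c_1}}
   {(q;q)_{n-dr}(aq;q)_{n+b+dr}},\\
 \varphi_1(r)\varphi_0(r+1)&=\frac{\Gamma_0(r+1)^{c_0}\Gamma_1(r)^{c_1}}
   {(q;q)_{n+b-d-dr}(aq;q)_{n+d+dr}}.
\end{align*}
Since $\Gamma_0(r+1)=ap^{2r+1}\Gamma_0(r)$, we have $\beta_n=[\varphi_0,\varphi_1]$.

The only multiple of $d$ in $V_0\cup V_1$ is $dS$. Suppose that
$dS\in V_\epsilon$. Then $\varphi_\epsilon$ contains the factor
$g_{\epsilon,dS}=E^\epsilon_S$, and Lemma~\ref{matrices} gives
\[ \varphi_\epsilon=\sum_{s=0}^S\bM_\epsilon(S,s)E^\epsilon_s,\qquad
   \bM^{1-\epsilon}[\varphi_{1-\epsilon}]=\bM_{1-\epsilon}. \]
Insert this expansion into $[\varphi_0,\varphi_1]$ and apply Lemma~\ref{lattice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, except for part (ii)]
Proposition~\ref{sumside} and Theorem~\ref{evalthm} give \eqref{mainid} and the
statement about $i=k$.

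Let $k\geqq d$. The chosen $b$ satisfies $d-i\leqq b\leqq k-i$, so
$c_0,c_1\geqq0$. The entries of $\bB_\epsilon$ are subtraction-free. So is
$\bH_{\epsilon,\nu}(t,s)$ whenever $\nu>d(t-1)$, because then both bracket
symbols have arguments greater than $-d$ and the exponent of $q$ is
nonnegative. Every $\nu\in V_0\cup V_1$ exceeds $d(S-1)$, which covers all
entries with $t\leqq S$. Entries with $t=S+1$ occur only in $\bM_0$ and only
when $dS\in V_1$, and then every $\nu\in V_0$ exceeds $dS$. Finally, each term
of $\bM_0(s+1,0)$ contains an off-diagonal entry, hence a factor $1/(1-p)$.
This factor turns $1-p^{s+1}$ into $1+p+\dots+p^s$.

Let $k<d$, so that $c<0$, and take $n=d$ in \eqref{betadef}. The term $r=0$
gives two contributions, of orders $a^0$ and $a^{c_0}$ and with signs $+$ and
$-$. The term $r=1$ gives a contribution of order $a^c$ with sign $-$. It
gives a second one only if $b=d$, and that has order $a^{c+i}$. The lowest
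power of $a$ therefore comes only from contributions with sign $-$, and its
coefficient is the negative of a nonzero series in $q$ with nonnegative
coefficients. This argument applies to every $b$.
\end{proof}

\begin{remark}
For $i=k$ and $b=0$, Theorem~\ref{evalthm} reads $\beta_{d,k,n}=\bM_0(S,0)$, and
\eqref{BH} then gives \eqref{example}. If we allow the numerator factors of
\eqref{BHH}, we can group $\bM_0$ into $\max\{k-d,\,2d-k-1\}$ explicit
matrices. For $d\geqq2$ this is the number of summations in \eqref{mainid}, and it
agrees with the number that Sills obtains in each of his cases. These $i=k$
evaluations are in essence limiting cases of Andrews' transformation of
very-well-poised series~\cite{A75}, a tool that Sills proposed in \cite[\S5]{S1}.
\end{remark}

It is observed without proof in~\cite{S1,S2} that Bailey seems to have found
all the cases in which $\beta_{d,k,n}$ is a product. For $d\geqq2$ we can
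confirm this.

\begin{prop}\label{noproduct}
Let $d\geqq2$. Suppose that $\beta_{d,k,d}$ is a rational function of $q$, times
a power of $a$, times a quotient of products of factors $1-\zeta a^sq^t$ with
$\zeta\in\mathbb C$ and $s,t\in\mathbb Z$. Then $(d,k)$ is $(2,2)$, $(2,3)$ or $(3,4)$.
\end{prop}

\begin{proof}
With $x=ap$, the definition gives
\[ P(x):=(q;q)_d(aq;q)_{2d-1}\,\beta_{d,k,d}=(xq;q)_{d-1}-x^c(q;q)_{d-1}. \]
By hypothesis, each nonzero root of $P$ is a constant times a rational power
of $q$. So is the ratio of the two extreme coefficients of $P$. This excludes
$c<0$ and $c>d-1$, and for $d\geqq3$ it also excludes $c=0$ and $c=d-1$.

It remains to consider $0<c<d-1$. Then
$P(x)=\prod_{t=1}^{d-1}(1-\zeta_tq^{\mu_t}x)$, and setting $q=1$ shows that every
$\zeta_t$ is $1$. If $c\neq1$, the coefficient of $x$ gives
$\sum q^{\mu_t}=\sum q^t$. If $c\neq d-2$, the two highest coefficients give
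$\sum q^{-\mu_t}=\sum q^{-t}$. Either equation forces $P(x)=(xq;q)_{d-1}$, which
is false. Hence $c=1=d-2$.
\end{proof}

\section{$q$-difference equations}\label{qdiff}
\subsection{The polynomials $T_{m,n}(u,v)$}
Now let $c,d,e$ be any integers with $d,e\geqq1$, and put $f=c+e$ and $z=p^e$.
For $m\geqq0$ and $j\in\mathbb Z$, let
\[ h_m(j)=\frac{(z^{j+1};z)_m}{(z;z)_m},\qquad
   w_m(j)=(-1)^jz^{\binom{j+1}2}p^{cj(j+m+1)}h_m(j), \]
and let $h_{-1}=w_{-1}=0$. Thus $h_m(j)=\qb{m+j}m_z$ for $j\geqq0$, and
$h_m(j)=0$ for $-m\leqq j\leqq-1$.

\begin{definition}
For integers $m\geqq-1$ and $n,u,v$,
\[ T_{m,n}(u,v):=\sum_{j\in\mathbb Z}w_m(j)\,p^{-uj}\qb{L}{n-dj}_q,
   \qquad L=2n+d(m+1)-u-v. \]
We call $L$ the \emph{length} of $T_{m,n}(u,v)$.
\end{definition}

\begin{lem}\label{weights}
For $m\geqq0$ and $j\in\mathbb Z$,
\begin{align}
 w_m(j)&=-w_m(-m-1-j),\label{w0}\\
 w_m(j)&=p^{fm+(c+f)j}\,w_m(-m-j)+p^{cj}\,w_{m-1}(j),\label{w1}\\
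 w_m(j)&=p^{cm+(c+f)j}\,w_m(-m-j)+p^{fj}\,w_{m-1}(j).\label{w2}
\end{align}
\end{lem}

\begin{proof}
Reversing the product gives
$h_m(-m-1-j)=(-1)^mz^{-mj-\binom{m+1}2}h_m(j)$. Together with
$\binom{m+j+1}2=\binom{j+1}2+mj+\binom{m+1}2$, this proves \eqref{w0}.

Let $\theta=(-1)^jz^{\binom{j+1}2}p^{cj(j+m+1)}$. By \eqref{w0},
$w_m(-m-j)=-w_m(j-1)$, and so
\[ \theta\,h_m(j-1)=p^{cm+(c+f)j}w_m(-m-j),\qquad
   \theta\,h_{m-1}(j)=p^{cj}w_{m-1}(j). \]
Equations \eqref{w1} and \eqref{w2} now follow on multiplying
\[ h_m(j)=z^mh_m(j-1)+h_{m-1}(j)=h_m(j-1)+z^jh_{m-1}(j) \]
by $\theta$.
\end{proof}

Pairing $j=r$ with $j=-m-1-r$ by \eqref{w0}, we obtain
\begin{multline}\label{folded}
 T_{m,n}(u,v)=\sum_{r\geqq0}w_m(r)\,p^{-ur}\\
 \times\left\{\qb L{n-dr}_q-p^{u(2r+m+1)}\qb L{n+d(m+1+r)}_q\right\}.
\end{multline}
So $T_{m,n}(u,v)$ is a Laurent polynomial in $q$, and it is a polynomial if
$0\leqq u\leqq c$.

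\subsection{The equations}
\begin{thm}\label{equations}
Let $m\geqq0$. If $T_{m,n}(u,v)$ has length $L\geqq1$, then
\begin{align}
 T_{m,n}(u,v)&=T_{m,n-1}(u,v-1)+q^n\,T_{m,n}(u+1,v),\label{R1}\\
 T_{m,n}(u,v)&=T_{m,n}(u,v+1)+q^{L-n}\,T_{m,n-1}(u-1,v),\label{R2}
\end{align}
and the terms on the right have length $L-1$. For every $n$,
\begin{align}
 T_{m,n}(0,0)&=0,\label{V}\\
 T_{m,n}(c+1,d-c)&=p^m\,T_{m,n-1}(f-1,d-f)+T_{m-1,n}(1,0),\label{C1}\\
 T_{m,n}(f,d+1-f)&=T_{m,n-1}(c,d-1-c)+T_{m-1,n}(0,1),\label{C2}
\end{align}
and all terms in \eqref{C1} and \eqref{C2} have length $2n+dm-1$.
\end{thm}

\begin{proof}
Equations \eqref{R1} and \eqref{R2} come from the $q$-Pascal rules
\[ \qb LN_q=\qb{L-1}{N-1}_q+q^N\qb{L-1}N_q=\qb{L-1}N_q+q^{L-N}\qb{L-1}{N-1}_q \]
with $N=n-dj$. If $u=v=0$, the two $q$-binomial coefficients in
\eqref{folded} are equal, which gives \eqref{V}.

For \eqref{C1}, let $L=2n+dm-1$ and insert \eqref{w1} into the definition of the
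left side. The second term of \eqref{w1} produces $T_{m-1,n}(1,0)$. The first
term produces
\[ p^{fm}\sum_jp^{(f-1)j}w_m(-m-j)\qb L{n-dj}_q
   =p^m\sum_jp^{-(f-1)j}w_m(j)\qb L{n-1-dj}_q, \]
where we replaced $j$ by $-m-j$ and used $L-(n+dm+dj)=n-1-dj$. This is
$p^mT_{m,n-1}(f-1,d-f)$.

For \eqref{C2}, insert \eqref{w2} instead. Its second term produces
$T_{m-1,n}(0,1)$. After the same substitution, its first term produces
$\sum_jp^{-cj}w_m(j)\qb L{n-1-dj}_q=T_{m,n-1}(c,d-1-c)$.
\end{proof}

We shall also need the following orthogonality relation. It is a form of the
unit Bailey pair, but it is quickly recovered from the equations above.

\begin{cor}\label{orth}
For $m\geqq0$ and $s\in\mathbb Z$,
\[ \sum_{j\in\mathbb Z}(-1)^jz^{\binom{j+1}2}h_m(j)\qb{m+2s}{s-j}_z=\delta_{s,0}. \]
\end{cor}

\begin{proof}
If $s\leqq0$, only $-m-s\leqq j\leqq s$ can contribute, and the claim follows
from the vanishing of $h_m(j)$ for $-m\leqq j\leqq-1$.

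Let $s>0$. We may take $d=e=1$ and $c=0$, so that $z=q$ and the sum is
$T_{m,s}(0,1)$. Equations \eqref{C1} and \eqref{C2}, with $m+1$ in place of $m$,
together with \eqref{V}, give $T_{m,s}(1,0)=T_{m,s}(0,1)$. Equations \eqref{R1},
\eqref{R2} and \eqref{V} give $T_{m,s}(0,1)=q^sT_{m,s}(1,1)=q^sT_{m,s}(1,0)$.
Hence $T_{m,s}(0,1)=0$.
\end{proof}

\section{Positivity Theorems}\label{pos}
For $m=0$, the induction below is a version of the known recurrence argument
for hook difference polynomials; see~\cite{ABBBFV,Br}. The new ingredients are
\eqref{C1} and \eqref{C2}, which connect $m$ with $m-1$.

\begin{thm}\label{positive}
Suppose that $c\geqq0$ and $c+e\leqq d$. Then $T_{m,n}(u,v)$ has nonnegative
coefficients for all $m\geqq0$, all $n\in\mathbb Z$, and all lattice points
$(u,v)$ in either of the rectangles
\[ R_1=[0,c+1]\times[0,d-c],\qquad R_2=[0,f]\times[0,d+1-f]. \]
\end{thm}

\begin{proof}
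By hypothesis, each rectangle has the form $[0,X]\times[0,Y]$ with $X,Y\geqq1$
and $X+Y=d+1$. We use induction on the length $L$, for all $m$, $n$ and both
rectangles at once. If $L<0$, then $T_{m,n}(u,v)=0$. So let $L\geqq0$. By
\eqref{V} we may assume that $(u,v)\neq(0,0)$.

First suppose that $u+v\leqq d$ and $L=0$. A nonzero term must have $n=dj$, and
then $d(2j+m+1)=u+v\in[1,d]$. Hence $j=-m/2$. Since $w_m(-m/2)=0$ for even
$m>0$, the value of $T_{m,n}(u,v)$ is $0$ or $1$.

Next suppose that $u+v\leqq d$ and $L\geqq1$. If $v\geqq1$ and $u<X$, both points
on the right of \eqref{R1} lie in the rectangle. If $u\geqq1$ and $v<Y$, the
same is true of \eqref{R2}. Because $X,Y\geqq1$, the only points of the
rectangle that satisfy neither condition are $(0,0)$ and $(X,Y)$. So one of
the two equations applies, and the induction hypothesis gives the claim.

Finally, suppose that $(u,v)=(X,Y)$, and apply \eqref{C1} or \eqref{C2}. The
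points on the right are
\[ (f-1,d-f)\in R_2,\qquad (c,d-1-c),\ (1,0),\ (0,1)\in R_1. \]
Each has coordinate sum at most $d$, and the length is still $L$. These cases
have just been treated, and $T_{-1,n}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ppt}]
Fix $L$ and the parity of $\ell$, and let $\phi(\ell)$ be the left side of
\eqref{trans}. It is an even function of $\ell$ that vanishes for $d|\ell|>L$.
The function $\qb m{(m-\ell)/2}_z$ is also even. It vanishes for $|\ell|>m$ and
equals $1$ for $|\ell|=m$. By triangularity, an expansion of the form
\eqref{trans} exists and is unique.

To find its coefficients, apply the functional
\[ \phi\longmapsto\sum_j(-1)^jz^{\binom{j+1}2}h_m(j)\,\phi(m+2j) \]
to both sides, and put $n=(L-dm)/2$. By Corollary~\ref{orth}, the right side
becomes $p^{cm^2/4}C_{m,n}$. Since $(m+2j)^2/4=m^2/4+j(j+m)$, the left side
becomes $p^{cm^2/4}T_{m,n}(c,d-c)$. Thus
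\begin{equation}\label{kernel}
 C_{m,n}=T_{m,n}(c,d-c).
\end{equation}
If $c\geqq0$ and $c+e\leqq d$, this is a polynomial by \eqref{folded}, and its
coefficients are nonnegative by Theorem~\ref{positive}. Conversely,
\begin{equation}\label{sharp}
 C_{0,d}=\qb{2d}d_q-q^{dc}-q^{d(c+e)}.
\end{equation}
The first term is a polynomial of degree $d^2$, so \eqref{sharp} has a negative
coefficient if $c<0$ or $c+e>d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Take $e=1$, $c=k-d$ and $a=p^m$. Then
$w_m(r)p^{-c_0r}=\omega_r\Gamma_0(r)^{c_0}\Gamma_1(r)^{c_1}$. Comparing
\eqref{folded} with \eqref{betadef}, we find that
\[ (aq;q)_{2n+b}\,\beta_n=T_{m,n}(c_0,\,d-b-c_0). \]
If $d\leqq k\leqq2d-1$, then $b=\min\{k-i,\,d-\lceil i/2\rceil\}$. Hence
\[ d-i\leqq b\leqq k-i\qquad\text{and}\qquad k-i\leqq2b\leqq2d-i. \]
These inequalities say that $0\leqq c_0\leqq c$ and $0\leqq d-b-c_0\leqq d-c$.
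So \eqref{folded} and Theorem~\ref{positive} apply.

For $i=k$, $m=0$ and $n=d$, the expression is \eqref{sharp} with $e=1$. It has a
negative coefficient if $k<d$ or $k\geqq2d$.
\end{proof}

We close this section with an application. Bressoud~\cite{Br} studied
\[ G(N,M;\lambda,\mu,K)=\sum_{j\in\mathbb Z}(-1)^j
   q^{\frac12Kj((\lambda+\mu)j+\lambda-\mu)}\qb{N+M}{N-Kj}_q, \]
where $N$, $M$, $K\lambda$ and $K\mu$ are nonnegative integers and $K\geqq2$. He
conjectured that its coefficients are nonnegative when
$1\leqq\lambda+\mu\leqq2K-1$ (strictly, if $K=2$) and
$\mu-K\leqq N-M\leqq K-\lambda$. For integral $\lambda$ and $\mu$ this follows
from~\cite{ABBBFV}. Wang's proof of the Borwein conjecture~\cite{Wang} includes
the case $G(n,n;\frac43,\frac53,3)$, $n\geqq0$. Other cases are obtained in
\cite{W1,W2,BW,Berk,BD1,BD2}, many of them by transformations like \eqref{trans}
with $d=2$ or $3$. The same method now works for every $d$.

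\begin{cor}\label{bressoud}
Let $c\geqq0$, $e\geqq1$ and $d\geqq c+e$ be integers, and let $\delta$ be an
integer with $|\delta|\leqq K$. If $G(N,M;\lambda,\mu,K)$ has nonnegative
coefficients whenever $M-N=\delta$, then so has
\[ G\bigl(N,M;\ e\lambda+c(K+\delta),\ e\mu+c(K-\delta),\ dK\bigr) \]
whenever $M-N=d\delta$. In particular,
$G(n,n;\,3c+\frac{4e}3,\,3c+\frac{5e}3,\,3d)$ has nonnegative coefficients for
all $n\geqq0$.
\end{cor}

\begin{proof}
In \eqref{trans} take $L=N+M$ and $\ell=\delta+2Kj$. Multiply by
$(-1)^jp^{-c\delta^2/4}z^{\frac12Kj((\lambda+\mu)j+\lambda-\mu)}$ and sum over
$j$. The left side becomes the displayed polynomial. On the right, the terms
with $m<|\delta|$ vanish because $|\ell|\geqq|\delta|$. Each remaining term is
$p^{c(m^2-\delta^2)/4}C_{m,(L-dm)/2}$ times
$G(\frac{m-\delta}2,\frac{m+\delta}2;\lambda,\mu,K)$ in base $z$. The last
assertion follows from Wang's theorem.
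\end{proof}

\section{Conclusion}\label{concl}
Theorem~\ref{main} gives Sills' partition theorem a sum side for every $d$,
$k$ and $i$. It also determines the exact range of both kinds of positivity
for his Bailey pair. Since $(aq;q)_b\beta_n$ belongs to a Bailey pair, it may
be inserted into any other limiting form of Bailey's Lemma as well. Moreover,
for $b=0$ and $i=k$ the proof of Theorem~\ref{evalthm} shows that
\[ \frac{a^{cr}p^{cr^2}}{(q;q)_{n-dr}(aq;q)_{n+dr}}
   =\sum_{s=0}^{S}\frac{\bM_0(S,s)}{(p;p)_{s-r}(ap;p)_{s+r}}. \]
This converts any Bailey pair in base $q^d$ into one in base $q$. Changes of
base of this kind for $d=2$ and $3$ are studied in~\cite{BIS,BW}.

Our results stop short in one direction. The kernel \eqref{kernel} makes sense
as soon as $dc$ and $de$ are integers, and two positivity preserving
transformations with $d=2$ and half-integral $c$ or $e$ are known
(\cite[Lemma 2.2]{BW} and \cite[Corollary 2.6]{W2}). Theorem~\ref{ppt} does
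not include them. Since $C_{0,n}=G(n,n;c+e,c,d)$, a full fractional version of
that theorem would contain essentially the case $N=M$ of Bressoud's
conjecture. We have not proved it. Our recurrences move $(u,v)$ by integer
steps, so from a fractional starting point they never reach the boundary
condition \eqref{V}.

It would also be interesting to have a partition statistic that explains the
index $n$ in \eqref{mainid}.

\section*{Appendix: A List of Special Cases}
Each identity below follows from Proposition~\ref{sumside} and
Theorem~\ref{evalthm}. At $a=1$, the left sides of the first two are the
products \eqref{prod}.

For $d=2$ and $3\leqq i\leqq k$, take $b=0$ and use \eqref{BH}:
\begin{equation*}
 Q_{2,k,i}(a)=\sum_{\substack{n\geqq0\\ s_1\geqq\dots\geqq s_{k-2}=0}}
 \frac{a^{n+\sum_ts_t}\,q^{n^2+2\sum_ts_t^2+2\sum_{t\geqq i-2}s_t}}
 {(aq;q^2)_n(q;q)_{n-2s_1}\prod_{t=1}^{k-3}(q^2;q^2)_{s_t-s_{t+1}}}.
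\end{equation*}
The case $k=3$ gives \eqref{mod14}, and $k=4$ gives two of Sills' mod $18$ identities.

For $d=3$ and $4\leqq i\leqq k$, take $b=0$ and use \eqref{BHH}:
\begin{equation*}
 Q_{3,k,i}(a)=\sum_{\substack{n\geqq0\\ s_1\geqq\dots\geqq s_{k-3}=0}}
 \frac{a^{n+\sum_ts_t}\,q^{n^2+3\sum_ts_t^2+3\sum_{t\geqq i-3}s_t}\,(a;q^3)_{n-s_1}}
 {(a;q)_{2n}(q;q)_{n-3s_1}\prod_{t=1}^{k-4}(q^3;q^3)_{s_t-s_{t+1}}}.
\end{equation*}
The case $k=4$ gives a Bailey--Dyson mod $27$ identity, and $k=5$ gives two of
Sills' mod $33$ identities.

For $(d,k,i)=(5,7,7)$, take $b=0$ and $a=1$, and use \eqref{BHH} twice. With
$S=\lfloor n/5\rfloor$ and $\nu_1,\dots,\nu_4$ as in \eqref{example},
\begin{multline*}
 \sum_{n\geqq0}\sum_{s=0}^S
 \frac{q^{n^2+5s^2}(q^{\nu_1+\nu_2+5};q^5)_{S-s}(q^{\nu_3+\nu_4+5};q^5)_s}
 {(q^5;q^5)_{S-s}(q^5;q^5)_s\prod_{t=1}^2\mf{\nu_t-5s}\mf{\nu_t+5S}
  \prod_{t=3}^4\mf{\nu_t}\mf{\nu_t+5s}}\\
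 =\frac{(q^{35},q^{40},q^{75};q^{75})_\infty}{(q;q)_\infty}.
\end{multline*}

For $(d,k,i)=(3,3,2)$, take $b=1$, so that both cases of \eqref{eval} occur.
Then $Q_{3,3,2}(a)=\sum_{n\geqq0}a^nq^{n^2+n}\beta_n$, where
\begin{align*}
 \beta_{3S}&=\sum_{s=0}^Sq^{3s}\,\bH_{0,3S-1}(S,s)\,\bH_{1,3S-2}(s,0),\\
 \beta_{3S+1}&=\sum_{s=0}^Sq^{3s}\,\bH_{0,3S+1}(S,s)\,\bH_{1,3S-1}(s,0),\\
 \beta_{3S+2}&=(1-q^{3S+3})\sum_{s=0}^{S+1}\bH_{0,3S+1}(S+1,s)\,\bH_{0,3S+2}(s,0).
\end{align*}
This is subtraction-free, whereas the double sum for the same mod $21$ identity
in~\cite{S1} alternates in sign.

\begin{thebibliography}{99}
\bibitem{AAB} A. K. Agarwal, G. E. Andrews and D. M. Bressoud, The Bailey
lattice, \emph{J. Indian Math. Soc.} 51 (1987), 57--73.
\bibitem{A74} G. E. Andrews, An analytic generalization of the Rogers--Ramanujan
identities for odd moduli, \emph{Proc. Nat. Acad. Sci. USA} 71 (1974), 4082--4085.
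\bibitem{A75} G. E. Andrews, Problems and prospects for basic hypergeometric
functions, in \emph{Theory and Application of Special Functions}, Academic
Press, 1975, 191--224.
\bibitem{A84} G. E. Andrews, Multiple series Rogers--Ramanujan type identities,
\emph{Pacific J. Math.} 114 (1984), 267--283.
\bibitem{ABBBFV} G. E. Andrews, R. J. Baxter, D. M. Bressoud, W. H. Burge,
P. J. Forrester and G. Viennot, Partitions with prescribed hook differences,
\emph{European J. Combin.} 8 (1987), 341--350.
\bibitem{Bailey} W. N. Bailey, Identities of the Rogers--Ramanujan type,
\emph{Proc. London Math. Soc. (2)} 50 (1949), 1--10.
\bibitem{Berk} A. Berkovich, Some new positive observations, arXiv:2002.07986.
\bibitem{BD1} A. Berkovich and A. Dhar, Extension of Bressoud's generalization
of Borwein's conjecture and some exact results, arXiv:2402.15886.
\bibitem{BD2} A. Berkovich and A. Dhar, Further applications of cubic
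$q$-binomial transformations, arXiv:2510.00130.
\bibitem{BW} A. Berkovich and S. O. Warnaar, Positivity preserving
transformations for $q$-binomial coefficients, \emph{Trans. Amer. Math. Soc.}
357 (2005), 2291--2351.
\bibitem{Br} D. M. Bressoud, The Borwein conjecture and partitions with
prescribed hook differences, \emph{Electron. J. Combin.} 3(2) (1996), \#R4.
\bibitem{BIS} D. M. Bressoud, M. E. H. Ismail and D. Stanton, Change of base in
Bailey pairs, \emph{Ramanujan J.} 4 (2000), 435--453.
\bibitem{S1} A. V. Sills, On identities of the Rogers--Ramanujan type,
\emph{Ramanujan J.} 11 (2006), 403--429; arXiv:1811.11285.
\bibitem{S2} A. V. Sills, Identities of the Rogers--Ramanujan--Bailey type,
\emph{J. Math. Anal. Appl.} 308 (2005), 669--688.
\bibitem{S3} A. V. Sills, $q$-Difference equations and identities of the
Rogers--Ramanujan--Bailey type, \emph{J. Difference Equ. Appl.} 10 (2004), 1069--1084.
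\bibitem{Wang} C. Wang, An analytic proof of the Borwein conjecture,
\emph{Adv. Math.} 394 (2022), 108028.
\bibitem{W1} S. O. Warnaar, The generalized Borwein conjecture. I. The Burge
transform, \emph{Contemp. Math.} 291 (2001), 243--267.
\bibitem{W2} S. O. Warnaar, The generalized Borwein conjecture. II. Refined
$q$-trinomial coefficients, \emph{Discrete Math.} 272 (2003), 215--258.
\end{thebibliography}

\end{document}
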